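\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
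\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BO}{\mathrm{B}\Omega}
\newcommand{\ZO}{\mathrm{Z}\Omega}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\hod}{\mathrm{Hod}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Smith theory for de Rham and prismatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the affine group schemes in characteristic $p$ that satisfy Smith's fixed point inequality in de Rham cohomology, show that their fixed loci inherit ordinarity, and prove Borel's localization theorem for $\mu_p$ in prismatic cohomology.
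\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Goal}
A basic theorem on transformation groups, due to Smith \cite{smith} and Floyd \cite{floyd}, bounds the size of a fixed locus. If a finite $p$-group $G$ acts smoothly on a closed manifold $X$, then
\begin{equation}\label{topsmith}
    \sum_n\dim\H^n(X^G,\F_p)\le\sum_n\dim\H^n(X,\F_p).
\end{equation}
No other finite group has this property, cf.\ \cite{oliver}. For $G=\Z/p$, Borel \cite{borel} derived the inequality from his localization theorem, which says that the restriction map on equivariant cohomology
\begin{equation}\label{topborel}
    \H^n_G(X,\Z)\to\H^n_G(X^G,\Z)
\end{equation}
is an isomorphism for $n>\dim X$. For constant groups acting on algebraic varieties, there are counterparts in \'etale cohomology; see \cite{symonds} and \cite[\S 7]{iz}.

In characteristic $p$, the group of $p$-th roots of unity becomes the infinitesimal group scheme $\mu_p$, and an action of it is a vector field $D$ with $D^p=D$. \'Etale cohomology cannot control the fixed locus of such an action: a surface with the \'etale site of a product $\P^1\times E$ can have arbitrarily many fixed curves (Example \ref{mupsurface}). The general results that we know of on these fixed loci are numerical. They concern the Euler characteristic \cite[\S 2]{martin}, or relate the number of fixed points and the dimension of the fixed locus to Chern numbers and cobordism \cite{haution1,haution2,haution3}.

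Integral $p$-adic Hodge theory suggests that de Rham cohomology in characteristic $p$ should replace singular cohomology with $\F_p$-coefficients. For instance, $\B\mu_p$ has one-dimensional de Rham cohomology in every nonnegative degree \cite{totaro}, as $\B(\Z/p)$ does in topology. This leads to the question: \emph{which group schemes in characteristic $p$ satisfy (\ref{topsmith}) in de Rham cohomology?} Our goal is to answer it, and to prove (\ref{topborel}) for prismatic cohomology.

\subsection{Results}
Let $k$ be an algebraically closed field of characteristic $p$. For a smooth proper $k$-scheme $X$, put $h^n_\dr(X)=\dim\H^n_\dr(X/k)$ and $h_\dr(X)=\sum_nh^n_\dr(X)$. For any proper $k$-scheme $T$, let $b(T)$ be the sum of its $\ell$-adic Betti numbers. The answer to the question is a dichotomy: either Smith's inequality holds, or there is no bound at all.

\begin{theorem}[Theorem \ref{classification}]\label{introclass}
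For an affine group scheme $G$ of finite type over $k$, the following are equivalent:
\begin{enumerate}
    \item $G$ is connected and diagonalizable, i.e.\ a product of groups $\G_m$ and $\mu_{p^r}$.
    \item For every smooth proper $G$-scheme $X$, the fixed scheme $X^G$ is smooth and
    $$h_\dr(X^G)\le h_\dr(X).$$
    \item For smooth projective $G$-schemes $X$, the number $b(X^G)$ is bounded by a function of $h_\dr(X)$.
\end{enumerate}
\end{theorem}

For a torus acting on a smooth projective variety, the inequality is an equality, by the motivic form of the Bia{\l}ynicki-Birula decomposition \cite{brosnan}. The new case is that of infinitesimal groups, where there is no such decomposition and the fixed locus can be empty. Even so, $\mu_p$ behaves more like a circle than like $\Z/p$, in that the inequality holds for even and odd degrees separately. Write $\ZO^i$ and $\BO^i$ for the sheaves of closed and of locally exact $i$-forms.

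\begin{theorem}[Theorem \ref{smith}]\label{introsmith}
Let a connected diagonalizable group $G$ act on a smooth proper $k$-scheme $X$. Then for every $n\in\Z$,
$$\sum_{s\ge0}h^{n+2s}_\dr(X^G)\le\sum_{s\ge0}h^{n+2s}_\dr(X).$$
Moreover, for $\FF\in\{\Omega,\ZO,\BO\}$ and all $a,m\in\Z$,
$$\sum_{i\ge a}h^{i+m}(X^G,\FF^i_{X^G})\le\sum_{i\ge a}h^{i+m}(X,\FF^i_X).$$
\end{theorem}

The case $\FF=\BO$ carries information about Frobenius. Recall from \cite[\S 7]{bk} that $X$ is \emph{ordinary} if $\H^j(X,\BO^i_X)=0$ for all $i$ and $j$.

\begin{corollary}[Corollaries \ref{even}, \ref{ordinary}]
Let $G$ and $X$ be as in Theorem \ref{introsmith}.
\begin{enumerate}
    \item If the crystalline cohomology of $X$ is torsion-free and concentrated in even degrees, then so is that of $X^G$, and the two have the same total rank.
    \item If $X$ is ordinary, then so is $X^G$. The converse holds if $\H^j(X,\Omega^i_X)=0$ whenever $i+j$ is odd.
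\end{enumerate}
\end{corollary}

Arguments using a tubular neighborhood of the fixed locus are not available here. De Rham cohomology in characteristic $p$ is not homotopy invariant, and that of $X\setminus X^G$ is usually infinite-dimensional. We work with the forms on $X$ that restrict to zero on $X^G$, and obtain a short exact sequence of sheaves that plays the role of the Smith--Gysin sequence of a circle action \cite[Chapter III]{bredon}. Two of the ingredients come from characteristic zero. One is the Koszul complex of a vector field, as used by Carrell and Lieberman \cite{cl}; the case $\FF=\Omega$ of Theorem \ref{introsmith} needs little more than that. The other is that contraction anticommutes with $\d$ on invariant forms, as used by Witten \cite{witten}. For closed and exact forms we combine these with the Cartier isomorphism.

The same local computation gives the integral statement (\ref{topborel}), over any bounded prism in the sense of \cite{bs}. Here $X/\mu_p$ is the quotient stack.

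\begin{theorem}[Theorem \ref{borel}]
Let $(A,I)$ be a bounded prism, and let $\mu_p$ act on a smooth proper $p$-adic formal scheme $X$ of relative dimension at most $d$ over $A/I$. Then the fiber of
$$\RG_\Prism((X/\mu_p)/A)\to\RG_\Prism((X^{\mu_p}\times\B\mu_p)/A)$$
is a perfect complex of Tor amplitude in $[0,2d]$. In particular, the map is an isomorphism on $\H^n$ for $n>2d$.
\end{theorem}

\subsection{Conventions}
The field $k$ is as above, and $\ell\ne p$ is a fixed prime. Schemes are of finite type over $k$, except in \S\ref{secprism}. Smooth schemes may be empty or have components of different dimensions. We write $X^G$ for the scheme-theoretic fixed locus, and view sheaves on it as sheaves on $X$. Tor amplitude is indexed cohomologically, and $h^j$ means $\dim_k\H^j$.

For $X$ smooth and proper, let $t^n(X)$ be the minimal number of generators of the torsion submodule of $\H^n_{\mathrm{crys}}(X/W(k))$. The universal coefficient formula reads
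\begin{equation}\label{uct}
    h^n_\dr(X)=\rk\H^n_{\mathrm{crys}}(X/W(k))+t^n(X)+t^{n+1}(X).
\end{equation}
If $X$ is projective, then these ranks are the $\ell$-adic Betti numbers \cite{km}, so that $h_\dr(X)=b(X)+2\sum_nt^n(X)$.

\section{Forms under a \texorpdfstring{$\mu_p$}{mu p}-action}\label{secforms}

This section is local. We fix a smooth $k$-scheme $X$ with an action of $\mu_p$, put $Y=X^{\mu_p}$, and let $\rho\colon\Omega^i_X\to\Omega^i_Y$ be the restriction map.

\subsection{Reminders on \texorpdfstring{$\mu_p$}{mu p}-actions}
Since $\mu_p$ is infinitesimal, it preserves every open subset of $X$. Hence the action is a grading $\O_X=\bigoplus_{w\in\Z/p}\O_{X,w}$ of sheaves of $k$-algebras, and the ideal of $Y$ is generated by the $\O_{X,w}$ with $w\ne0$.

\begin{definition}[Weights and contraction]
The grading induces a grading $\Omega^i_X=\bigoplus_w\Omega^i_{X,w}$, and we call $w$ the \emph{weight}. Let $D$ be the derivation that multiplies $\O_{X,w}$ by $w$, and let $\iota\colon\Omega^i_X\to\Omega^{i-1}_X$ be contraction with $D$.
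\end{definition}

Both $\d$ and $\iota$ preserve weights. The ideal of $Y$ is $\iota(\Omega^1_X)$, so $\rho\iota=0$. The next lemma is the usual normal form of a multiplicative vector field, cf.\ \cite{rs}.

\begin{lemma}\label{local}
Near every closed point $y\in Y$ there are \'etale coordinates $x_1,\ldots,x_d$ vanishing at $y$, and an integer $c$, such that $\iota(\d x_a)=w_ax_a$ with $w_a\in\F_p^\times$ for $a\le c$ and $w_a=0$ for $a>c$. In particular, $Y$ is cut out near $y$ by $x_1,\ldots,x_c$, and is smooth.
\end{lemma}

\begin{proof}
The maximal ideal $\mathfrak{m}$ of $\O_{X,y}$ contains all homogeneous elements of nonzero weight, so it is a graded ideal. Take homogeneous $x_a\in\mathfrak{m}$ that give a basis of $\mathfrak{m}/\mathfrak{m}^2$, and let $w_a$ be their weights. The $\d x_a$ form a basis of $\Omega^1_X$ near $y$, so the $w_ax_a$ generate $\iota(\Omega^1_X)$ there.
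\end{proof}

\begin{lemma}\label{cartan}
For $w\ne0$ the complex $(\Omega^\bullet_{X,w},\d)$ is contractible. Hence the inclusion $\Omega^\bullet_{X,0}\to\Omega^\bullet_X$ is a quasi-isomorphism. On $\Omega^\bullet_{X,0}$ we have $\d\iota=-\iota\d$.
\end{lemma}

\begin{proof}
By Cartan's formula, $\d\iota+\iota\d$ is the Lie derivative along $D$, which acts on $\Omega^i_{X,w}$ as multiplication by $w$.
\end{proof}

\subsection{Localizing maps}
All the inequalities will come from the following property.

\begin{definition}[Localizing maps]\label{deflocalizing}
Let $(\FF^i)_{i\in\Z}$ and $(\GG^i)_{i\in\Z}$ be abelian sheaves on $X$, almost all zero. Suppose given $\iota\colon\FF^i\to\FF^{i-1}$ and $\rho\colon\FF^i\to\GG^i$ with $\iota^2=0$ and $\rho\iota=0$. We call $\rho$ \emph{localizing} if it is surjective and the complex $(\ker\rho,\iota)$ is exact. Equivalently, $\rho$ is a surjective quasi-isomorphism $(\FF^\star,\iota)\to(\GG^\star,0)$.
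\end{definition}

\begin{proposition}\label{koszul}
The restriction maps $\Omega^\star_X\to\Omega^\star_Y$ and $\Omega^\star_{X,0}\to\Omega^\star_Y$ are localizing.
\end{proposition}

\begin{proof}
The first map is surjective. Away from $Y$ there is locally a $1$-form $\alpha$ with $\iota\alpha=1$, and $\alpha\wedge-$ contracts $(\Omega^\star_X,\iota)$. Near a closed point of $Y$, Lemma \ref{local} identifies $(\Omega^\star_X,\iota)$ with
$$\mathrm{Kos}(\O_X;w_1x_1,\ldots,w_cx_c)\otimes_k\Lambda_k(\d x_{c+1},\ldots,\d x_d),$$
where the second factor has zero differential. The sequence $w_1x_1,\ldots,w_cx_c$ is regular, so the first factor resolves $\O_Y$. Thus $\rho$ is a quasi-isomorphism onto $\O_Y\otimes_k\Lambda_k(\d x_{c+1},\ldots,\d x_d)=\Omega^\star_Y$. The second map is the weight zero part of the first, since $\Omega^\star_Y$ has weight zero.
\end{proof}

\subsection{Closed and exact forms}
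Contraction does not preserve closed forms in general. By Lemma \ref{cartan} it does preserve the weight zero parts $\ZO^\star_{X,0}$ and $\BO^\star_{X,0}$, and therefore acts on
$$\HH^\star_X=\ZO^\star_X/\BO^\star_X=\ZO^\star_{X,0}/\BO^\star_{X,0}.$$
Recall Cartier's theorem \cite[Theorem 7.2]{katz}: there is an isomorphism of sheaves of graded rings $C^{-1}\colon\Omega^\star_X\to\HH^\star_X$, functorial in $X$, with $C^{-1}(f)=f^p$ and $C^{-1}(\d f)=[f^{p-1}\d f]$.

\begin{lemma}\label{cartier}
We have $\iota C^{-1}=C^{-1}\iota$.
\end{lemma}

\begin{proof}
Both sides are odd derivations along the ring map $C^{-1}$, and both vanish on functions. So it suffices to compare them on $\d f$ with $f$ homogeneous, say of weight $w$. The form $f^{p-1}\d f$ has weight zero, and
$$\iota(f^{p-1}\d f)=wf^p=(wf)^p=C^{-1}(\iota\,\d f),$$
because $w\in\F_p$.
\end{proof}

\begin{proposition}\label{closedexact}
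The restriction maps $\ZO^\star_{X,0}\to\ZO^\star_Y$ and $\BO^\star_{X,0}\to\BO^\star_Y$ are localizing.
\end{proposition}

\begin{proof}
By Lemma \ref{cartier} and Proposition \ref{koszul}, the map $\HH^\star_X\to\HH^\star_Y$ is localizing. Consider the exact sequences
\begin{gather*}
    0\to\BO^i_{X,0}\to\ZO^i_{X,0}\to\HH^i_X\to0,\\
    0\to\ZO^i_{X,0}\to\Omega^i_{X,0}\xrightarrow{\ \d\ }\BO^{i+1}_{X,0}\to0.
\end{gather*}
They commute with $\iota$ up to sign, and $\rho$ maps them to the corresponding sequences on $Y$. The second sequence shows that $\rho$ is surjective on exact forms. The first then shows that it is surjective on closed forms.

Let $\KK(\FF)$ be the complex $(\ker\rho,\iota)$ for each of $\FF=\BO,\ZO,\Omega,\HH$, taken in weight zero and with $i$-forms in homological degree $i$. By surjectivity, the two sequences remain exact after passing to these kernels. Since $\KK(\HH)$ and $\KK(\Omega)$ are exact, we get isomorphisms of homology sheaves
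$$H_i(\KK(\BO))\cong H_i(\KK(\ZO))\cong H_{i+2}(\KK(\BO))$$
for all $i\in\Z$. The complexes are bounded, so all these sheaves vanish.
\end{proof}

\section{Smith inequalities}\label{secsmith}

We now turn a localizing map into a short exact sequence, and take cohomology.

\subsection{The Smith sequence}

\begin{lemma}\label{sequence}
Let $\rho\colon\FF^\star\to\GG^\star$ be localizing, and put $\NN^i=\ker\iota\cap\ker\rho\subseteq\FF^i$. Then for every $i$ the sequence
$$0\to\NN^i\to\FF^i\xrightarrow{(\iota,\rho)}\NN^{i-1}\oplus\GG^i\to0$$
is exact.
\end{lemma}

\begin{proof}
The map $\iota$ lands in $\NN^{i-1}$ because $\iota^2=0$ and $\rho\iota=0$. The kernel of $(\iota,\rho)$ is $\NN^i$ by definition. Exactness of $(\ker\rho,\iota)$ says that the image contains $\NN^{i-1}\oplus0$. As $\rho$ is surjective, so is $(\iota,\rho)$.
\end{proof}

\begin{remark}[Reduction to $\mu_p$]\label{reduction}
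Let a connected diagonalizable group $G$ act on a smooth proper scheme $X$. It preserves the connected components, so suppose that $X$ is connected and that the action is nontrivial. Replace $G$ by its quotient that acts faithfully. The character group of $G$ is then nonzero, finitely generated and without torsion prime to $p$. It therefore has a quotient $\Z/p$, which gives a subgroup $\mu_p\subseteq G$. By Lemma \ref{local} and faithfulness, $X^{\mu_p}$ is smooth and proper of smaller dimension. It is $G$-stable, and $X^G=(X^{\mu_p})^G$.

By induction on the dimension, $X^G$ is obtained from $X$ by finitely many steps, each of which replaces a connected component by its fixed scheme under some action of $\mu_p$. In particular $X^G$ is smooth.
\end{remark}

\begin{theorem}[Smith inequalities]\label{smith}
Let a connected diagonalizable group $G$ act on a smooth proper scheme $X$, and put $Y=X^G$.
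\begin{enumerate}
    \item\label{smithdr} For every $n\in\Z$ we have $\sum_{s\ge0}h^{n+2s}_\dr(Y)\le\sum_{s\ge0}h^{n+2s}_\dr(X)$.
    \item\label{smitheuler} We have $\sum_n(-1)^nh^n_\dr(Y)=\sum_n(-1)^nh^n_\dr(X)$.
    \item\label{smithhodge} For $\FF\in\{\Omega,\ZO,\BO\}$ and all $a,m\in\Z$, we have
    $$\sum_{i\ge a}h^{i+m}(Y,\FF^i_Y)\le\sum_{i\ge a}h^{i+m}(X,\FF^i_X).$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{reduction} we may take $G=\mu_p$. By Propositions \ref{koszul} and \ref{closedexact}, Lemma \ref{sequence} applies to $\FF^\star_{X,0}\to\FF^\star_Y$ for each of the three choices of $\FF$. The maps $\d$, $\iota$, $\rho$ and the weight projections are linear over the subsheaf of $p$-th powers in $\O_X$. So all the sheaves involved are coherent on the Frobenius twist of $X$, and have finite-dimensional cohomology.

We first prove (\ref{smithhodge}). Put $\nu_i=h^{i+m}(X,\NN^{i-1})$. Lemma \ref{sequence} gives an exact sequence
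$$\H^{i+m}(X,\FF^i_{X,0})\to\H^{i+m}(X,\NN^{i-1})\oplus\H^{i+m}(Y,\FF^i_Y)\to\H^{i+m+1}(X,\NN^i).$$
Since $\FF^i_{X,0}$ is a direct summand of $\FF^i_X$, it follows that
$$\nu_i+h^{i+m}(Y,\FF^i_Y)\le h^{i+m}(X,\FF^i_X)+\nu_{i+1}.$$
Sum over $i\ge a$, and use that $\nu_a\ge0$ and that $\nu_i=0$ for large $i$.

Now take $\FF=\Omega$. As $\d$ commutes with $\rho$ and anticommutes with $\iota$ in weight zero, the $\NN^i$ form a subcomplex of the de Rham complex. For the same reason, the sequences of Lemma \ref{sequence} form a short exact sequence of complexes
\begin{equation}\label{drsequence}
    0\to\NN^\bullet\to\Omega^\bullet_{X,0}\to\NN^\bullet[-1]\oplus\Omega^\bullet_Y\to0.
\end{equation}
The middle term computes $\H^*_\dr(X/k)$ by Lemma \ref{cartan}. With $\eta_n=h^n(X,\NN^\bullet)$, the long exact sequence gives
$$\eta_{n-1}+h^n_\dr(Y)\le h^n_\dr(X)+\eta_{n+1}.$$
Adding these for $n,n+2,n+4,\ldots$ proves (\ref{smithdr}). Finally, the Euler characteristics of $\NN^\bullet$ and $\NN^\bullet[-1]$ cancel in (\ref{drsequence}), which proves (\ref{smitheuler}).
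\end{proof}

\begin{remark}
For projective $X$, part (\ref{smitheuler}) is the known equality of Euler characteristics, cf.\ \cite[\S 2]{martin}. The separation by parity in part (\ref{smithdr}) has no analog for finite $p$-groups in topology. For example, a complex K3 double plane has no odd cohomology, while its covering involution fixes a curve of genus $10$.
\end{remark}

\subsection{Properties inherited by the fixed locus}
Let $G$, $X$ and $Y$ be as in Theorem \ref{smith}.

\begin{corollary}\label{even}
If $\H^*_{\mathrm{crys}}(X/W(k))$ is torsion-free and concentrated in even degrees, then so is $\H^*_{\mathrm{crys}}(Y/W(k))$, and the two have the same total rank.
\end{corollary}

\begin{proof}
By (\ref{uct}), torsion contributes to de Rham cohomology in two consecutive degrees. So the condition is equivalent to the vanishing of odd de Rham cohomology. Apply Theorem \ref{smith}(\ref{smithdr}) with $n=1$, and then Theorem \ref{smith}(\ref{smitheuler}).
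\end{proof}

\begin{corollary}\label{ordinary}
If $X$ is ordinary, then so is $Y$. The converse holds if $\H^j(X,\Omega^i_X)=0$ whenever $i+j$ is odd.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{smith}(\ref{smithhodge}) for $\FF=\BO$. The hypothesis of the second passes to fixed loci, by the case $\FF=\Omega$. So we may again take $G=\mu_p$. Put $\beta^{i,j}=h^j(X,\BO^i_X)$. We need two facts.

First, $\H^j(X,\BO^i_X)$ has weight zero. Indeed, for $w\ne0$, Lemma \ref{cartan} gives $\Omega^i_{X,w}\cong\BO^i_{X,w}\oplus\BO^{i+1}_{X,w}$. Hence $\H^j(X,\BO^i_{X,w})$ is a direct summand of both $\H^j(X,\Omega^i_X)$ and $\H^j(X,\Omega^{i-1}_X)$, and one of these is zero.

Second, $\beta^{i,j}=\beta^{i,j+1}$ when $i+j$ is even. To see this, compare the canonical and the stupid truncations of the de Rham complex:
$$0\to\tau^{\le i-1}\Omega^\bullet_X\to\Omega^{\le i-1}_X\to\BO^i_X[1-i]\to0.$$
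The conjugate spectral sequence of the first term and the Hodge spectral sequence of the second degenerate by parity. So both have $\H^n$ of dimension $\sum_{a<i}h^{n-a}(X,\Omega^a_X)$, which is zero for odd $n$. For even $n$, the groups $\H^{n-i}(X,\BO^i_X)$ and $\H^{n-i+1}(X,\BO^i_X)$ are therefore the kernel and cokernel of a map between spaces of the same dimension.

Now suppose that $X$ is not ordinary. Choose $m$ maximal such that some $\beta^{i,i+m}$ is nonzero, and then choose such an $i$ maximal. By the second fact, $m$ is odd, and $\beta^{i',i'+m-1}=\beta^{i',i'+m}=0$ for $i'>i$. Consider the hypercohomology spectral sequence of $(\BO^\star_{X,0},\iota)$. By the first fact, its initial terms are the groups $\H^j(X,\BO^{i'}_X)$. The differentials into $\H^{i+m}(X,\BO^i_X)$ come from subquotients of $\H^{i'+m-1}(X,\BO^{i'}_X)$ with $i'>i$. The differentials out of it go to subquotients of $\H^{i'+m+1}(X,\BO^{i'}_X)$ with $i'<i$. All these groups vanish, so the abutment is nonzero. By Proposition \ref{closedexact}, the abutment is the sum of the groups $\H^j(Y,\BO^{i'}_Y)$. Hence $Y$ is not ordinary.
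\end{proof}

\section{Localization in prismatic cohomology}\label{secprism}

In this section we prove Borel's theorem, first for Hodge cohomology and then for prismatic cohomology. We present the quotient by $\mu_p$ as a quotient by $\G_m$, so that only smooth schemes occur.

\subsection{Hodge cohomology of the quotient stack}
Let $R$ be a ring in which $p$ is nilpotent. Forms are relative to $R$ unless indicated otherwise. Let $\mu_p$ act on a smooth proper $R$-scheme $X$ of relative dimension at most $d$. As before, the action is a $\Z/p$-grading of $\O_X$. Fixed schemes of diagonalizable groups on smooth separated schemes are smooth and closed, and commute with base change \cite[Proposition A.8.10]{cgp}. So $Y=X^{\mu_p}$ is smooth and proper over $R$.

\begin{construction}\label{induced}
Let $\tilde X=(X\times\G_m)/\mu_p$ be the induced $\G_m$-scheme, so that $\tilde X/\G_m=X/\mu_p$ as stacks. The part of $\tilde X$ over an affine open $\spec B\subseteq X$ is the spectrum of
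$$\tilde B=\bigoplus_{m\in\Z}B_{m\bmod p}\,t^m\subseteq B[t^{\pm1}],$$
graded by the exponent of $t$. Put $s=t^p$. Since $\tilde B\otimes_{R[s^{\pm1}]}R[t^{\pm1}]=B[t^{\pm1}]$, flat descent shows that $\tilde X$ is smooth over $R[s^{\pm1}]$. Hence it is smooth over $R$ of relative dimension at most $d+1$. Killing the degrees not divisible by $p$, we see that the fixed scheme of $\mu_p\subseteq\G_m$ on $\tilde X$ is $\tilde Y$.

The Hodge cohomology of $X/\mu_p$ is computed on the nerve of $\tilde X\to\tilde X/\G_m$. We write
$$\hod^i(X)=\lim_{n\in\Delta}\RG(\tilde X\times\G_m^n,\Omega^i),\qquad\hod^i(X,Y)=\fib(\hod^i(X)\to\hod^i(Y)).$$
\end{construction}

For a smooth $\Z$-graded $R$-algebra $S$, let $\iota$ be contraction with the Euler derivation $f\mapsto\deg(f)f$. Taking parts of degree zero, we get a complex
$$C^i(S)=\left((\Omega^i_S)_0\xrightarrow{\iota}(\Omega^{i-1}_S)_0\xrightarrow{\iota}\cdots\xrightarrow{\iota}S_0\right),$$
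placed in cohomological degrees $[0,i]$. The next lemma is a special case of Totaro's description of equivariant Hodge cohomology \cite{totaro}. We prove it by the splitting argument of \cite[\S 3.3]{tang}.

\begin{lemma}\label{model}
There is a functorial quasi-isomorphism
$$C^i(S)\simeq\lim_{n\in\Delta}\RG(\spec S\times\G_m^n,\Omega^i).$$
\end{lemma}

\begin{proof}
Let $S^{(n)}=S[x_0^{\pm1},\ldots,x_n^{\pm1}]$ with all $x_j$ of degree one. The nerve of $\spec S\to\spec S/\G_m$ is $\spec S^{(\bullet)}_0$. We claim that both maps in
$$C^i(S)\to\lim_{n\in\Delta}C^i(S^{(n)})\leftarrow\lim_{n\in\Delta}\Omega^i_{S^{(n)}_0}$$
are quasi-isomorphisms.

Forgetting degrees, $S\to S^{(0)}$ has a retraction, so the augmented cosimplicial algebra $S\to S^{(\bullet)}$ is split. Hence $\Omega^j_S\to\Omega^j_{S^{(\bullet)}}$ is a resolution for each $j$. Its differentials preserve degrees, so it remains a resolution in degree zero. This treats the first map.

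For the second, write $S^{(n)}=T[x_0^{\pm1}]$ with $T=S^{(n)}_0$. Then
$$(\Omega^j_{S^{(n)}})_0=\Omega^j_T\oplus(\dlog x_0\wedge\Omega^{j-1}_T).$$
The contraction kills the first summand and maps the second isomorphically onto $\Omega^{j-1}_T$. So $C^i(S^{(n)})$ resolves $\Omega^i_T$.
\end{proof}

\begin{proposition}\label{hodgeborel}
The complex $\hod^i(X,Y)$ is perfect over $R$ of Tor amplitude in $[0,d]$, and its formation commutes with base change. It is zero for $i>d$.
\end{proposition}

\begin{proof}
Let $\MM^j_X$ be the Zariski sheaf on $X$ whose value on $\spec B$ is $(\Omega^j_{\tilde B})_0$. By Lemma \ref{model}, $\hod^i(X)$ is the cohomology of the complex $\MM^i_X\to\cdots\to\MM^0_X$, and likewise for $Y$. The degree zero part of $\Omega^j_{\tilde B/R[s^{\pm1}]}$ is the weight zero part of $\Omega^j_B$. So smoothness over $R[s^{\pm1}]$ gives exact sequences
$$0\to\Omega^{j-1}_{X,0}\xrightarrow{\dlog s\wedge-}\MM^j_X\to\Omega^j_{X,0}\to0.$$
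Each $\RG(X,\Omega^j_{X,0})$ is a direct summand of $\RG(X,\Omega^j_X)$, so it is perfect and commutes with base change. The same then holds for $\hod^i(X)$, for $\hod^i(Y)$, and for the fiber.

The remaining claims can be checked on geometric points, so we may take $R=k$. The vector field of the action of $\mu_p\subseteq\G_m$ on $\tilde X$ is the Euler derivation. By Proposition \ref{koszul}, $\Omega^\star_{\tilde X}\to\Omega^\star_{\tilde Y}$ is localizing. Taking sections over the affine schemes $\spec\tilde B$ and then parts of degree zero, we find that $\MM^\star_X\to\MM^\star_Y$ is localizing. Let $\KK^\star$ be its kernel. Then $\hod^i(X,Y)$ is the cohomology of $\KK^i\to\cdots\to\KK^0$, and this complex resolves the sheaf $\iota(\KK^{i+1})$. Since $\dim X\le d$, that sheaf has cohomology only in degrees $[0,d]$. Since $\dim\tilde X\le d+1$, it is zero for $i>d$.
\end{proof}

\subsection{Passing to a prism}
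Let $(A,I)$ be a bounded prism and $\bar A=A/I$. For a smooth $p$-adic formal $\bar A$-scheme $T$, the prismatic cohomology $\RG_\Prism(T/A)$ is derived $(p,I)$-complete. We use the Hodge--Tate comparison \cite[Theorem 6.3]{bs}: the complex $\RG_\Prism(T/A)\otimes^{\mathrm{L}}_A\bar A$ is the cohomology of a complex of sheaves $\overline{\Prism}_{T/A}$, functorial in $T$, whose $i$-th cohomology sheaf is $\Omega^i_{T/\bar A}\otimes(I/I^2)^{\otimes-i}$.

We also use \cite[\texttt{09AW}]{stacks}. It says that if a ring $\Lambda$ is $J$-adically complete, and $(M_r)$ is a system of complexes over the rings $\Lambda/J^r$ that is compatible with derived base change and has $M_1$ perfect, then $\lim M_r$ is perfect with reductions $M_r$. The rings $\bar A$ and $A$ are $p$-adically and $I$-adically complete, respectively, because the prism is bounded.

Let $\mu_p$ act on a smooth proper $p$-adic formal $\bar A$-scheme $X$ of relative dimension at most $d$, with fixed locus $Y$. Construction \ref{induced}, applied modulo each $p^r$, gives a smooth formal scheme $\tilde X$. As usual for smooth stacks, cf.\ \cite{kp}, we have
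$$\RG_\Prism((X/\mu_p)/A)=\lim_{n\in\Delta}\RG_\Prism((\tilde X\times\G_m^n)/A).$$
The reduction to Hodge cohomology below is of the kind used in \cite[\S 3.2]{tang}.

\begin{theorem}[Prismatic localization]\label{borel}
The complex
$$N=\fib\bigl(\RG_\Prism((X/\mu_p)/A)\to\RG_\Prism((Y\times\B\mu_p)/A)\bigr)$$
is perfect over $A$ of Tor amplitude in $[0,2d]$. In particular, restriction to the fixed locus is an isomorphism on $\H^n$ for $n>2d$.
\end{theorem}

\begin{proof}
Put $\bar N=N\otimes^{\mathrm{L}}_A\bar A$. This base change commutes with limits, since $\bar A$ is perfect over $A$. Apply the truncations $\tau^{\le i}$ to the sheaves $\overline{\Prism}$ on the two nerves. This gives an increasing filtration of $\bar N$ indexed by $i\ge0$. The quotient of $\bar N$ by the $i$-th step is a limit of complexes in degrees $>i$, so it lies in degrees $>i$. Hence the filtration is exhaustive.

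By the Hodge--Tate comparison, the $i$-th graded piece is $M^i\otimes(I/I^2)^{\otimes-i}[-i]$, where
$$M^i=\lim_r\hod^i(X_{\bar A/p^r},Y_{\bar A/p^r}).$$
By Proposition \ref{hodgeborel}, $M^i$ is perfect over $\bar A$ and vanishes for $i>d$. Its Tor amplitude is in $[0,d]$, because this can be tested at maximal ideals, and they contain $p$. Thus $\bar N$ is perfect of Tor amplitude in $[0,2d]$.

Finally, $N$ is derived $I$-complete and $I$ is invertible, so $N=\lim_rN\otimes^{\mathrm{L}}_AA/I^r$. Hence $N$ is perfect. It has the same Tor amplitude as $\bar N$, because the maximal ideals of $A$ contain $I$.
\end{proof}

\section{Groups satisfying the Smith inequality}\label{secgroups}

We return to schemes over $k$ and finish the proof of Theorem \ref{introclass}. Before that, we show that de Rham cohomology cannot be replaced by \'etale or rational crystalline cohomology, even for $\mu_p$. The example is an elliptic surface with multiple fibers, of a classical type, cf.\ \cite{ku}.

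\begin{example}[Many fixed curves]\label{mupsurface}
Let $E$ be an ordinary elliptic curve, $M$ a line bundle of order $p$ on $E$, and $u$ a trivialization of $M^{\otimes p}$. In a local frame of $M$, the section $u$ is a unit, and the forms $\dlog u$ glue to a global form on $E$. This form is nonzero, since otherwise the local $p$-th roots of $u$ would trivialize $M$. So it vanishes nowhere.

Let $m=ap$ with $a\ge1$, and let $f\in\H^0(\P^1,\O(m))$ have simple zeros. Define $X$ by the equation $z^p=fu$ in the total space of $\O(a)\boxtimes M$ over $\P^1\times E$. The form $\d(fu)=u\,\d f+fu\dlog u$ vanishes nowhere, so $X$ is a smooth projective surface. The group $\mu_p$ acts by scaling $z$, and its fixed locus consists of $m$ copies of $E$.

The map $X\to\P^1\times E$ is a universal homeomorphism. Hence the \'etale cohomology of $X$ does not depend on $m$, and $b(X)=8$, while $b(X^{\mu_p})=4m$. Theorem \ref{smith} and (\ref{uct}) show that crystalline torsion makes up the difference: $\sum_nt^n(X)\ge2m-4$.
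\end{example}

Call an affine group scheme $G$ of finite type \emph{unbounded} if there is a sequence of smooth projective $G$-schemes $X$ for which $h_\dr(X)$ is bounded and $b(X^G)$ is not.

\begin{proposition}\label{nonreductive}
If $G$ is not linearly reductive, then it is unbounded.
\end{proposition}

\begin{proof}
There is a surjection $V'\to V''$ of finite-dimensional representations that does not split. Taking the preimage of the scalars under $\Hom(V'',V')\to\Hom(V'',V'')$, we obtain a nonsplit extension $0\to W\to V\to k\to0$. Write $V=W\oplus k$ as a vector space, with action $g(w,\lambda)=(gw+\lambda c(g),\lambda)$ for a cocycle $c$.

Let $f\in\H^0(\P^1,\O(m))$ have $m$ distinct zeros. Let $G$ act trivially on $\P^1$, and on the vector bundle $(W\otimes\O(m))\oplus\O$ by
$$g(w,\lambda)=(gw+\lambda fc(g),\lambda).$$
Let $X$ be the associated bundle of lines. The projective bundle formula gives $h_\dr(X)=2\dim V$.

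The divisor $\lambda=0$ is $\P(W)\times\P^1$, with fixed scheme $\P(W)^G\times\P^1$. Its complement is the total space of $W\otimes\O(m)$, with the affine action $w\mapsto gw+fc(g)$. Over a point where $f\ne0$ this action has no fixed point, as one would split the extension. Over a zero of $f$ its fixed scheme is the affine space $W^G$. By additivity of the compactly supported Euler characteristic,
$$b(X^G)\ge\chi(X^G)=2\chi(\P(W)^G)+m.$$
Now let $m$ grow.
\end{proof}

\begin{proposition}\label{disconnected}
If the component group $\Gamma=G/G^0$ has order divisible by a prime $q\ne p$, then $G$ is unbounded.
\end{proposition}

\begin{proof}
Choose a subgroup $H\subseteq\Gamma$ of order $q$. Let $m$ be a positive multiple of $q$, and let $C\to\P^1$ be a cyclic cover of degree $q$ branched at $m$ points, with $\sigma$ generating its Galois group. Let $E$ be an elliptic curve and $\tau$ a translation of order $q$. Then $(\sigma,\tau)$ acts freely on $C\times E$. Let $S$ be the quotient, and let a generator of $H$ act on $S$ by $(\sigma,1)$.

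The image of $(x,e)$ is fixed if and only if $(\sigma x,e)=(\sigma^jx,\tau^je)$ for some $j\in\Z/q$. This forces $j=0$ and $\sigma x=x$. So $S^H$ consists of $m$ copies of $E/\langle\tau\rangle$, and $b(S^H)=4m$.

Since $q\ne p$, the Hodge cohomology of $S$ is the invariant part of that of $C\times E$. The translation acts trivially on the Hodge cohomology of $E$. We have $\H^1(C,\O_C)^\sigma=\H^1(\P^1,\O)=0$, and dually $\H^0(C,\Omega^1_C)^\sigma=0$. So the Hodge cohomology of $S$ has total dimension $8$, and $h_\dr(S)\le8$.

Let $X$ be the scheme of $H$-equivariant maps $\Gamma\to S$, on which $G$ acts through $\Gamma$ by translation. Then $X\cong S^{[\Gamma:H]}$ and $X^G=S^H$. Thus $h_\dr(X)\le8^{[\Gamma:H]}$ by the K\"unneth formula, while $b(X^G)=4m$.
\end{proof}

\begin{theorem}[Classification]\label{classification}
Let $G$ be an affine group scheme of finite type over $k$. If $G$ is connected and diagonalizable, then for every smooth proper $G$-scheme $X$, the scheme $X^G$ is smooth and $h_\dr(X^G)\le h_\dr(X)$. Otherwise $G$ is unbounded. In particular, the three conditions of Theorem \ref{introclass} are equivalent.
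\end{theorem}

\begin{proof}
Suppose that $G$ is connected and diagonalizable. Smoothness is in Remark \ref{reduction}, and the inequality is the sum of the cases $n=0$ and $n=1$ of Theorem \ref{smith}(\ref{smithdr}).

Suppose that $G$ is not unbounded. By Proposition \ref{nonreductive} it is linearly reductive. Nagata's theorem \cite[IV, \S 3, 3.6]{dg} then says that $G^0$ is diagonalizable and that $G/G^0$ has order prime to $p$. By Proposition \ref{disconnected}, $G=G^0$.

This proves the implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1) in Theorem \ref{introclass}. The implication (2)$\Rightarrow$(3) holds because $b\le h_\dr$ for smooth projective schemes.
\end{proof}

\begin{remark}
Two related questions are not answered here.
\begin{itemize}
    \item The fixed schemes in Proposition \ref{nonreductive} are singular in general. We have not determined whether $h_\dr(X^G)\le h_\dr(X)$ holds for those actions of $\alpha_p$ or $\Z/p$ whose fixed scheme is smooth.
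    \item By analogy with the Halperin--Carlsson conjecture, one can ask whether $h_\dr(X)\ge2^r$ when $\mu_p^r$ acts freely on a nonempty smooth proper scheme $X$. Theorem \ref{smith} gives no such lower bound.
\end{itemize}
\end{remark}

\end{document}
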